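\documentclass[11pt,reqno,a4paper]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cL}{\mathcal{L}}

\begin{document}

\title[Morse index of nodal radial Lane-Emden solutions]
{An elementary Morse index computation for nodal radial solutions
of the planar Lane-Emden problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $u_p$ be the least energy sign-changing radial solution of
\[
-\Delta u=|u|^{p-1}u\ \text{ in }B,\qquad u=0\ \text{ on }\partial B,
\]
where $B$ is the unit disc. De Marchis, Ianni and Pacella proved that $u_p$ has
Morse index $12$ for all large $p$. We give a short, self-contained proof which
needs no blow-up analysis and no singular eigenvalue problem. In Emden-Fowler
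variables $u_p$ describes a particle which, as $p\to+\infty$, bounces elastically
between two walls. The index is determined by the speed at the second impact,
which lies between $5$ and $11/2$.
\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the Lane-Emden problem
\begin{equation}\label{problem}
\begin{cases}
-\Delta u=|u|^{p-1}u&\text{in }B,\\
u=0&\text{on }\partial B,
\end{cases}
\end{equation}
in the unit disc $B\subset\R^2$, with $p>1$. The \emph{energy} of a solution $u$
is $(\frac12-\frac1{p+1})\int_B|\nabla u|^2dx$. Its \emph{Morse index} $m(u)$
counts, with multiplicity, the negative Dirichlet eigenvalues of
$-\Delta-p|u|^{p-1}$ in $B$.

Minimization on the radial nodal Nehari set (see \cite{CCN,BW}) produces a
solution $u_p$ which has least energy among all sign-changing radial solutions.
Its index in the space of radial functions is $2$ (\cite{BW}), whereas
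$m(u_p)\geq4$ (\cite{AP}). The exact value for large exponents was found by
De Marchis, Ianni and Pacella \cite[Theorem 1.1]{DIP}, and our purpose is to give
a simpler proof of their result.

\begin{theorem}\label{main}
There is $p_0>1$ such that the least energy sign-changing radial solution $u_p$
of \eqref{problem} satisfies
\[
m(u_p)=12\qquad\text{for every }p\geq p_0.
\]
\end{theorem}

The proof in \cite{DIP} starts from the blow-up analysis of \cite{GGP,DIPtower},
according to which two rescalings of $u_p$ converge to solutions of a regular and
of a singular Liouville equation. It then approximates $B$ by annuli, introduces
eigenvalue problems with the weight $|x|^{-2}$, solves a limit problem in the
whole plane, and shows that a rescaled eigenfunction does not vanish in the
limit. Amadori and Gladiali \cite{AG} extended the theorem to the H\'enon problem.
Amadori, De Marchis and Ianni \cite{ADI} treated any number of nodal regions,
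using the asymptotic analysis of Ianni and Salda\~na \cite{IS}. In these later
proofs a singular eigenvalue problem in $B$ replaces the annuli, but the Liouville
profiles and the convergence of rescaled eigenfunctions are still needed.

Our proof uses none of these tools, and quotes no result on \eqref{problem} other
than the existence of $u_p$. The idea is as follows. An Emden-Fowler change of
variables, with time slowed down by the factor $\frac{p-1}2$, turns $u_p$ into a
solution of
\[
v''-2v'+v+|v|^{p-1}v=0.
\]
The linear part does not depend on $p$, and for large $p$ the last term acts as a
pair of elastic walls at $v=\pm1$. In the limit, $v$ follows $e^t$ until it hits
the wall $v=1$ with speed $1$. It rebounds along $(1-2t)e^t$ and hits the wall
$v=-1$ at time $\tau$ with speed $\kappa$, where
\begin{equation}\label{kappa}
(2\tau-1)e^\tau=1,\qquad \kappa:=(2\tau+1)e^\tau=1+2e^\tau\approx5.187 .
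\end{equation}
All that we need of this picture follows from one differential inequality for the
energy of the particle (Section \ref{sec:asymptotic}). An explicit subsolution and
an explicit supersolution then show that the angular mode $k=5$ contributes to the
index and that the mode $k=6$ does not (Section \ref{sec:proof}). For every $p$,
the radial mode contributes $2$ and each other mode at most $2$ (Section
\ref{sec:linearized}). This gives $m(u_p)=2+2\cdot5$.

Several ingredients have precedents. Section \ref{sec:linearized} is classical
Sturm theory. The comparison with $\partial_ru_p$ made there also appears in
\cite[Section 4]{DIP}, and Lemma \ref{lem:shape}(i) is equivalent to the
monotonicity properties of $r^2|u_p|^{p-1}$ in \cite[Section 6.1]{DIP}. A
reflection law at height $1$ in the limit $p\to+\infty$ is known for positive
radial solutions of supercritical problems, see \cite{GN,BGNT}. Our subsolution
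$|v|^{(p+1)/2}$ is suggested by the well-known first eigenfunction of the
linearization at a one-dimensional soliton (compare \cite{FS}), and a similar test
function is used in \cite{Du} for positive solutions of the H\'enon equation. What
appears to be new is the use of the bouncing particle in place of the two
Liouville profiles, and the passage from its energy to the index by pointwise
inequalities.

\tableofcontents

\section{Preliminary results}\label{sec:preliminary}

Throughout the paper
\[
q:=\frac{p-1}{2},
\]
and we write $u_p=u_p(r)$ with $r=|x|$. By uniqueness for the radial Cauchy
problem, $u_p(0)\neq0$ and the zeros of $u_p$ in $(0,1]$ are simple, hence finite
in number. We may assume that $u_p(0)>0$.

\begin{lemma}\label{lem:two}
The function $u_p$ has exactly one zero in $(0,1)$.
\end{lemma}

\begin{proof}
If $R<1$ were a second zero, then $R^{1/q}u_p(Rx)$ would be a sign-changing radial
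solution of \eqref{problem}. Its Dirichlet integral
$R^{2/q}\int_{\{|x|<R\}}|\nabla u_p|^2dx$ would be smaller than that of $u_p$,
contradicting minimality.
\end{proof}

Let $T:=\log\big(q^{1/q}u_p(0)\big)$ and, for $t\in(-\infty,T]$, set
\begin{equation}\label{change}
r=e^{q(t-T)},\qquad w(t):=\frac{u_p(r)}{u_p(0)},\qquad v(t):=e^tw(t).
\end{equation}
We omit the dependence on $p$, and primes always denote derivatives in $t$. Since
$\frac{d}{dt}=qr\frac{d}{dr}$ and $|v|^{2q}=q^2r^2|u_p|^{p-1}$, problem
\eqref{problem} gives
\begin{equation}\label{eqw}
w''=-|v|^{2q}w=-e^{2qt}|w|^{p-1}w,\qquad w(-\infty)=1,\quad w'(-\infty)=0,
\end{equation}
and therefore
\begin{equation}\label{eqv}
v''-2v'+v+|v|^{2q}v=0,\qquad v(-\infty)=v'(-\infty)=0.
\end{equation}
By Lemma \ref{lem:two} there is $z<T$ such that $v$ and $w$ are positive in
$(-\infty,z)$, negative in $(z,T)$, and have simple zeros at $z$ and $T$.

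\begin{lemma}\label{lem:shape}
For every $p>1$:
\begin{itemize}
\item[(i)] $v'$ has exactly two zeros, the maximum point $a<z$ and the minimum
point $b\in(z,T)$ of $v$;
\item[(ii)] $w'$ has exactly one zero.
\end{itemize}
\end{lemma}

\begin{proof}
At a zero of $v'$ we have $v\neq0$, and $vv''<0$ by \eqref{eqv}. So every critical
point of $v$ is a strict local maximum point of $|v|$. As
$v(-\infty)=v(z)=v(T)=0$, there is exactly one in each nodal interval, which
proves (i).

By \eqref{eqw}, $w''<0$ in $(-\infty,z)$, so that $w'<0$ in $(-\infty,z]$. On
$[z,T]$ the function $w$ is strictly convex and vanishes at both ends. This proves
(ii).
\end{proof}

\section{The linearized operator and its angular modes}\label{sec:linearized}

We use $t$ and the polar angle $\theta$ as coordinates in $B\setminus\{0\}$. The
operator $L_p:=-\Delta-p|u_p|^{p-1}$ has a radial potential, so Fourier expansion
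in $\theta$ splits it into its restrictions to the functions
$\varphi(t)\cos k\theta$, $k\geq0$, and $\varphi(t)\sin k\theta$, $k\geq1$. On
these functions $q^2r^2L_p$ acts as
\[
\cL_k\varphi:=-\varphi''+W_k\varphi,\qquad W_k:=q^2k^2-p|v|^{2q},
\]
and the quadratic form of $L_p$ is a positive multiple of
\[
Q_k(\varphi):=\int_{-\infty}^T\big(\varphi'^2+W_k\varphi^2\big)\,dt .
\]
Let $m_k$ be the number of negative eigenvalues of $L_p$ on the functions
$\varphi(t)\cos k\theta$. Equivalently, $m_k$ is the largest dimension of a
subspace of $\{\varphi:\varphi\cos k\theta\in H^1_0(B)\}$ on which $Q_k$ is
negative definite. The latter space is the same for all $k\geq1$, and $Q_k$
increases with $k$. Hence
\begin{equation}\label{modes}
m(u_p)=m_0+2\sum_{k\geq1}m_k,\qquad m_1\geq m_2\geq m_3\geq\cdots .
\end{equation}
All our upper bounds on $m_k$ come from the following form of Sturm's comparison
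theorem.

\begin{lemma}\label{lem:picone}
Let $\zeta\in C^2((-\infty,T])$ have exactly $j$ zeros, all simple, and satisfy
$\zeta\,\cL_k\zeta\geq0$. Assume that $\zeta'/\zeta$ has a finite limit at
$-\infty$, and that this limit is $0$ if $k=0$. Then $m_k\leq j$.
\end{lemma}

\begin{proof}
Suppose that $m_k>j$. Then there is a nontrivial linear combination
$\varphi(t)\cos k\theta$ of eigenfunctions with negative eigenvalues such that
$\varphi$ vanishes at the zeros of $\zeta$. It satisfies $Q_k(\varphi)<0$. Since
eigenfunctions belong to $C^1(\overline B)$, the function $\varphi$ is bounded and
of class $C^1$, with $\varphi(T)=0$, and with $\varphi(-\infty)=0$ if $k\geq1$.
Where $\zeta\neq0$, Picone's identity gives
\[
\varphi'^2+W_k\varphi^2
=\Big(\varphi'-\frac{\zeta'}{\zeta}\varphi\Big)^2
+\frac{\cL_k\zeta}{\zeta}\,\varphi^2
+\Big(\frac{\zeta'}{\zeta}\varphi^2\Big)'
\geq\Big(\frac{\zeta'}{\zeta}\varphi^2\Big)'.
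\]
The function $\zeta'\varphi^2/\zeta$ tends to $0$ at $-\infty$, at $T$ and at each
zero of $\zeta$. Integrating over the nodal intervals of $\zeta$ we obtain
$Q_k(\varphi)\geq0$, a contradiction.
\end{proof}

\begin{proposition}\label{prop:low}
For every $p>1$ we have $m_0=2$ and $m_1\leq1$.
\end{proposition}

\begin{proof}
Differentiating \eqref{eqw} gives $w'''=2qw''-p|v|^{2q}w'$. It follows that
\[
\zeta_0:=w+w'=e^{-t}v'\qquad\text{and}\qquad\zeta_1:=e^{-qt}w'
\]
solve $\cL_0\zeta_0=0$ and $\cL_1\zeta_1=0$. In particular their zeros are simple.
By Lemma \ref{lem:shape}, $\zeta_0$ has two zeros and $\zeta_1$ has one. As
$t\to-\infty$, \eqref{eqw} yields $w''\sim-e^{2qt}$ and $w'\sim-e^{2qt}/(2q)$, so
that $\zeta_0'/\zeta_0\to0$ and $\zeta_1'/\zeta_1\to q$. Thus $m_0\leq2$ and
$m_1\leq1$ by Lemma \ref{lem:picone}.

The positive and negative parts $u_p^\pm$ are radial and are supported in
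different nodal regions. On them the quadratic form of $L_p$ equals
$(1-p)\int_B|u_p^\pm|^{p+1}dx<0$. Hence $m_0\geq2$.
\end{proof}

\section{Asymptotic analysis of the energy of the particle}\label{sec:asymptotic}

From now on $p$ is large, and $o(1)$ denotes a quantity independent of $t$ which
tends to $0$ as $p\to+\infty$. We define $E>0$ on $(-\infty,T]$ by
\begin{equation}\label{defE}
E^2:=v'^2+v^2+\frac{|v|^{2q+2}}{q+1}.
\end{equation}
The goal of this section is the following statement, in which $\kappa$ is the
number in \eqref{kappa}.

\begin{theorem}\label{thm:energy}
As $p\to+\infty$ the function $E$ stays uniformly bounded, and
\[
\sup_{(-\infty,T]}v^2E^2\longrightarrow1+\kappa^2,\qquad
\inf_{(z,T)}\frac{E^2}{v^2}\longrightarrow1+\kappa^2 .
\]
\end{theorem}

By \eqref{eqv} we have $E(-\infty)=0$ and $(E^2)'=4v'^2$. Since $|v'|\leq E$, this
gives
\begin{equation}\label{key}
0\leq E'\leq2|v'|.
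\end{equation}
So on any interval $E$ grows by at most twice the total variation of $v$, whatever
the value of $p$. For this reason we shall not need to know the shape of $v$ near
the walls.

\begin{lemma}\label{lem:walls}
Let $M:=\max|v|$. Then $E\leq8M$ and $M\leq1+o(1)$.
\end{lemma}

\begin{proof}
By Lemma \ref{lem:shape}(i) the total variation of $v$ is $2v(a)+2|v(b)|\leq4M$,
so $E\leq8M$ by \eqref{key}. At a point where $|v|=M$ we deduce from \eqref{defE}
that $M^{q+1}\leq8M\sqrt{q+1}$. Hence $M\leq(8\sqrt{q+1})^{1/q}=1+o(1)$.
\end{proof}

\begin{lemma}\label{lem:bounce}
As $p\to+\infty$ we have $v(b)\to-1$ and $E(b)^2\to1+\kappa^2$.
\end{lemma}

\begin{proof}
Let $\rho:=1-q^{-1/2}$, so that $\rho\to1$ and $\rho^{p}\to0$.

\smallskip
\noindent\emph{Step 1. Arrival at the first wall.}
For $t\leq z$ we have $0\leq w\leq1$, so $0\leq-w''\leq e^{2qt}$ by \eqref{eqw}.
Two integrations from $-\infty$ give
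\[
0\leq-w'(t)\leq\frac{e^{2qt}}{2q},\qquad
0\leq1-w(t)\leq\frac{e^{2qt}}{4q^2}\qquad\text{for }t\leq z .
\]
Taking $t=z$ we see that $z>0$. Taking $t=0$ we then obtain $\rho<v(0)\leq1$ and
$v'(0)=w(0)+w'(0)\to1$. Therefore $E(0)^2\to2$.

\smallskip
\noindent\emph{Step 2. Reflection.}
Let $t_1\in(a,z)$ be the point where $v(t_1)=\rho$. The set $\{v\geq\rho\}$ is an
interval which contains $0$ and has right end $t_1$. The total variation of $v$ on
it is at most $2(M-\rho)$, which tends to $0$ by Lemma \ref{lem:walls}. Hence
$E(t_1)^2\to2$ by \eqref{key}. Since $v'(t_1)<0$, we conclude from \eqref{defE}
that
\begin{equation}\label{data}
v(t_1)\to1,\qquad v'(t_1)\to-1 .
\end{equation}

\smallskip
\noindent\emph{Step 3. Motion between the walls.}
The function $y(s):=(1-2s)e^s$ solves
\[
y''-2y'+y=0,\qquad y(0)=1,\quad y'(0)=-1.
\]
Let $t_2$ be the largest point of $[t_1,\min\{b,t_1+1\}]$ at which $v\geq-\rho$.
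On $[t_1,t_2]$ the function $v$ decreases, so $|v|\leq\rho$ there, and
$|v''-2v'+v|\leq\rho^p\to0$ by \eqref{eqv}. This interval has length at most $1$.
By \eqref{data} and the variation of constants formula,
\[
v(t_2)=y(t_2-t_1)+o(1),\qquad v'(t_2)=y'(t_2-t_1)+o(1).
\]
For large $p$ we have $t_2\neq b$, because $y'\leq-1$ on $[0,1]$ while $v'(b)=0$.
Also $t_2\neq t_1+1$, because $y(1)=-e<-1$. Hence $v(t_2)=-\rho$, and so
$y(t_2-t_1)\to-1=y(\tau)$. As $y$ is strictly decreasing on $[0,1]$, it follows
that $t_2-t_1\to\tau$ and $v'(t_2)\to y'(\tau)=-\kappa$. Thus
$E(t_2)^2\to1+\kappa^2$.

Finally, on $[t_2,b]$ the function $v$ decreases from $-\rho$ to $v(b)\geq-M$.
Therefore $v(b)\to-1$, and $E(b)-E(t_2)\to0$ by \eqref{key}.
\end{proof}

We can locate $\kappa$ by hand. From $16<e^3<25$ we get $2<e^{3/4}<\frac94$. So
the function $(2s-1)e^s$, which increases for $s\geq0$, is less than $1$ at
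$s=\log2$ and greater than $1$ at $s=\frac34$. Hence $2<e^\tau<\frac94$, that is,
\begin{equation}\label{bounds}
5<\kappa<\tfrac{11}{2}.
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:energy}]
The bound on $E$ is in Lemma \ref{lem:walls}. By Lemma \ref{lem:bounce} and
\eqref{bounds}, $E(b)\geq2|v(b)|$ for large $p$. Let $t\in(z,T)$ and
$\sigma:=v(t)/v(b)\in(0,1]$. Since $v$ is monotone between $t$ and $b$,
\eqref{key} gives
\[
|E(t)-E(b)|\leq2|v(b)|(1-\sigma)\leq E(b)(1-\sigma),
\]
and consequently
\[
\sigma\leq\frac{E(t)}{E(b)}\leq2-\sigma\leq\frac1\sigma .
\]
This says that on $(z,T)$ the minimum of $E/|v|$ and the maximum of $|v|E$ are
both attained at $b$. On $(-\infty,z]$ we have $|v|E\leq ME(b)$, because $E$ is
nondecreasing. Both limits now follow from Lemmas \ref{lem:walls} and
\ref{lem:bounce}.
\end{proof}

\begin{remark}
By \eqref{kappa}, $\tau-\frac12$ is the value of the Lambert function at
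$\frac12e^{-1/2}$, and $2\kappa=2+2/(\tau-\frac12)$. So $2\kappa$ is the constant
$\theta_1$ of \cite{IS}, and $-\kappa^2\approx-26.9$ is the limit of the first
weighted eigenvalue found in \cite{DIP,ADI}. These facts are not used here.
\end{remark}

\section{Proof of Theorem \ref{main}}\label{sec:proof}

\begin{proof}
Set $c:=q+1=\frac{p+1}2$.

\smallskip
\noindent\emph{Step 1. For large $p$ we have $m_5\geq1$.}
Let $\psi:=|v|^{c}$ on $[z,T]$ and $\psi:=0$ on $(-\infty,z)$. In $(z,T)$ put
$h:=v'/v$, so that $v''/v=2h-1-|v|^{2q}$ by \eqref{eqv}. Then
\begin{align*}
\frac{\psi''}{\psi}+p|v|^{2q}
&=cqh^2+c(2h-1)+q|v|^{2q}\\
&=(q^2-1)\Big(h^2+\frac{|v|^{2q}}{c}\Big)+c(h+1)^2+|v|^{2q}-2c\\
&\geq(q^2-1)\Big(\frac{E^2}{v^2}-1\Big)-2c .
\end{align*}
By Theorem \ref{thm:energy} this is at least $q^2(\kappa^2+o(1))$, and
$\kappa^2>25$ by \eqref{bounds}. So $\cL_5\psi<0$ in $(z,T)$ for large $p$. Since
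$\psi\in C^2([z,T])$ vanishes at both ends, $\psi\cos5\theta\in H^1_0(B)$ and
\[
Q_5(\psi)=\int_z^T\psi\,\cL_5\psi\,dt<0 .
\]

\smallskip
\noindent\emph{Step 2. For large $p$ we have $m_6=0$.}
Let $\zeta:=e^{cv^2/2}$ on $(-\infty,T]$. This function has no zeros, and
$\zeta'/\zeta=cvv'\to0$ at $-\infty$. By \eqref{eqv} and \eqref{defE},
\begin{align*}
\frac{\zeta''}{\zeta}+p|v|^{2q}
&=c^2v^2v'^2+c\,(v'^2+2vv'-v^2)+(p-cv^2)|v|^{2q}\\
&\leq c^2v^2E^2+2cE^2+(p-cv^2-cv^4)|v|^{2q},
\end{align*}
where we used $v'^2\leq E^2-|v|^{2q+2}/c$ and $v'^2+2vv'-v^2\leq2v'^2$. The last
term is at most $p$ where $|v|\leq1$, and it is negative where $|v|>1$ because
$p<2c$. By Theorem \ref{thm:energy} the whole expression is therefore at most
$q^2(1+\kappa^2+o(1))$, and $1+\kappa^2<36$ by \eqref{bounds}. So $\cL_6\zeta>0$
for large $p$, and Lemma \ref{lem:picone} with $j=0$ gives $m_6=0$.

\smallskip
\noindent\emph{Step 3. Conclusion.}
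By Proposition \ref{prop:low}, the two steps above and the monotonicity in
\eqref{modes}, for large $p$ we have
\[
m_0=2,\qquad m_1=\dots=m_5=1,\qquad m_k=0\ \text{ for }k\geq6 .
\]
Hence $m(u_p)=2+2\cdot5=12$.
\end{proof}

\end{document}
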